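# The Onsager–Machlup Functional for Joint State Path and Parameter Estimation under Sharp Regularity Conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum *a posteriori* (MAP) estimation in stochastic differential equations rests on the Onsager–Machlup formula for the probability of small balls of paths. Dutra (2014) proved this formula for systems with noisy states, clean states and unknown parameters. He assumed that the drift of the noisy states is twice differentiable in those states and once in time and in the clean states.

We replace all these derivatives by a distributional divergence and determine exactly which Hölder regularity is needed in the clean states. Suppose that the noisy and clean drifts have exponents $\alpha$ and $\beta$ in these states. Then the formula holds for all such systems if and only if $2\alpha+\beta>1$, or $\alpha\ge\frac12$, or $\beta=1$. For known initial values, the last alternative must be deleted. We also prove Dutra's conjecture that the fictitious density vanishes outside the Cameron–Martin space. For nondegenerate systems, we obtain the exact small-ball asymptotics for every continuous drift.

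# 1 Introduction

This paper concerns the systems

$$
dX_t=f(t,X_t,Z_t,\Theta)\,dt+\boldsymbol G\,dW_t,\qquad dZ_t=h(t,X_t,Z_t,\Theta)\,dt \tag{1.1}
$$

on $\mathcal T=[0,T]$. Here $X_t\in\mathbb R^n$ is the noisy state, $Z_t\in\mathbb R^q$ is the clean state, $\Theta\in\mathbb R^m$ is a parameter and $W$ is a Wiener process. A *fictitious density* of $(X,Z_0,\Theta)$ is a limit of normalized small-ball probabilities. MAP estimates are the maximizers of its posterior version.

## 1.1 Related literature

For smooth nondegenerate diffusions, the fictitious density was computed by Takahashi and Watanabe (1981) and by Fujita and Kotani (1982). Shepp and Zeitouni (1992) extended the formula to Cameron–Martin paths. Capitaine (1995) and Lyons and Zeitouni (1999) treated other path norms.

Degenerate systems were considered by Aihara and Bagchi (1999). The closest work to ours is Theorem 2.9 of Dutra (2014), which includes unknown parameters and initial states; see also Dutra et al. (2017). Besides the differentiability described above, it requires globally Lipschitz drifts, a Novikov condition and tubes whose cross section is the ellipsoid defined by $\boldsymbol G$.

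More recently, Liu and Gao (2024) treated degenerate systems in a class of norms. Wu, Chao and Duan (2026) and Huang, Zhang and Zimmer (2026) treated multiplicative noise. The former assume two bounded spatial derivatives of $f$ and one of $h$, and the latter assume smooth coefficients. All derivations known to us use a differentiable drift.

Conjecture 2.20 of Dutra (2014) asserts that the fictitious density is zero outside the Cameron–Martin space, and the thesis points to a draft argument by G. Lowther. For Gaussian measures this is known (Dashti et al., 2013; Lambley, 2023). The Gaussian result does not transfer directly to (1.1), since the Girsanov density need not be bounded on small balls.

## 1.2 Purpose and contributions

Our purpose is to find how much regularity the formula needs. The contributions are:

- the formula without differentiability, Novikov's condition or uniqueness for (1.1), and for any norm on the cross section (Theorem 2.3a);
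- a proof of Conjecture 2.20 in the same generality (Theorem 2.3b);
- exact asymptotics for nondegenerate systems with no assumption on the divergence (Theorem 2.4);
- counterexamples for every pair of Hölder exponents not covered (Theorem 3.1).

Several tools are classical. The use of the Dirichlet ground state goes back to Fujita and Kotani (1982). Bounding a Feynman–Kac semigroup through the symmetric part of its generator is standard (see Wu, 2000), and is the analytic counterpart of the forward–backward decomposition of Lyons and Zheng (1988). Our summation over scales is sub-Gaussian chaining. The balance $2\alpha+\beta>1$ also occurs in commutator estimates of the type used by Constantin, E and Titi (1994).

## 1.3 Outline

Section 2 derives the prior and posterior fictitious densities. Section 3 gives the counterexamples and Section 4 concludes. Two auxiliary facts are collected in Appendix A.

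# 2 MAP estimation with nonsmooth drifts

## 2.1 Prior fictitious density

Let $(X,Z,\Theta,W)$ be any weak solution of (1.1) with continuous paths, relative to a filtration $\{\mathcal E_t\}$ satisfying the usual conditions. The dimensions $q$ and $m$ may be zero. Parameter values always range over the support of $\Theta$. We write $\mathcal W_n^2$ for the absolutely continuous paths in $\mathbb R^n$ with square-integrable derivative.

**Assumption 2.1** (prior and dynamics).

a. *The initial values $(X_0,Z_0,\Theta)$ are $\mathcal E_0$-measurable. They are either* unknown, *with a continuous joint density $\pi$, or* known, *that is, deterministic.*

b. *The matrix $\boldsymbol G$ is invertible.*

c. *The drifts $f,h$ are Borel and bounded on bounded sets. For each $t$, $h$ is continuous in $(x,z,\theta)$. For $(x,\theta)$ in any bounded set, $|h|\le C(1+|z|)$.*

d. *There are $\alpha,\beta\in[0,1]$ such that, on each bounded set,*

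$$
|f(t,x,z,\theta)-f(t,x,z',\theta)|\le C|z-z'|^\alpha,\qquad |h(t,x,z,\theta)-h(t,x,z',\theta)|\le C|z-z'|^\beta .
$$

e. *There is a Borel function $\operatorname{div}_{\mathrm x}f$, bounded on bounded sets, which for each $(t,z,\theta)$ is the distributional divergence of $f(t,\cdot,z,\theta)$.*

An exponent equal to zero imposes no further condition.

**Definition 2.2.** *The exponents are* admissible *if at least one of the following holds:*

$$
\alpha\ge\tfrac12;\qquad 2\alpha+\beta>1;\qquad \beta=1\text{ and the initial values are unknown.}
$$

*A* center *is a triple $(x,z_0,\theta)$ with $x\in\mathcal C(\mathcal T,\mathbb R^n)$. If the initial values are known, $(x(0),z_0,\theta)$ must equal them. A center is* regular *if $x\in\mathcal W_n^2$, the problem*

$$
\dot z(t)=h(t,x(t),z(t),\theta),\qquad z(0)=z_0 \tag{2.1}
$$

*has only one solution, and for almost every $t$ the functions $f(t,\cdot)$ and $\operatorname{div}_{\mathrm x}f(t,\cdot)$ are continuous at $(x(t),z(t),\theta)$.*

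Under Assumption 2.8 of Dutra (2014), Assumption 2.1 holds with $(\alpha,\beta)=(1,0)$, and every center with $x\in\mathcal W_n^2$ is regular.

Fix any norm $\|\cdot\|$ on $\mathbb R^n$ and define

$$
\mathbb B_\epsilon=\Big\{\sup_{t\in\mathcal T}\|X_t-x(t)\|<\epsilon,\ |Z_0-z_0|<\epsilon,\ |\Theta-\theta|<\epsilon\Big\}.
$$

Let $\mathbb D=\{w:\|\boldsymbol Gw\|<1\}$, and let $\lambda=\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\frac12\Delta$ on $\mathbb D$. Let $\gamma$ be the positive first eigenfunction, normalized in $L^2$ and extended by zero. With $v_k$ the volume of the Euclidean unit ball of $\mathbb R^k$, put

$$
g(\epsilon)=e^{-\lambda T/\epsilon^2}\times
\begin{cases}
|\det\boldsymbol G|\,v_qv_m\big(\int\gamma\big)^2\epsilon^{n+q+m}&\text{for unknown initial values,}\\
\gamma(0)\int\gamma&\text{for known initial values.}
\end{cases}
$$

In the second case we set $\pi=1$.

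**Theorem 2.3** (joint fictitious density). *Let Assumption 2.1 hold with admissible exponents.*

a. *At every regular center,*

$$
\lim_{\epsilon\downarrow0}\frac{P(\mathbb B_\epsilon)}{g(\epsilon)}=\pi(x(0),z_0,\theta)\,e^{J(x,z_0,\theta)}, \tag{2.2}
$$

*where*

$$
J(x,z_0,\theta)=-\frac12\int_0^T\Big(\big|\boldsymbol G^{-1}[\dot x-f(t,x,z,\theta)]\big|^2+\operatorname{div}_{\mathrm x}f(t,x,z,\theta)\Big)dt .
$$

b. *At every center with $x\notin\mathcal W_n^2$, the limit in (2.2) is zero.*

The divergence enters the proof only through

$$
d_\epsilon(t,\xi,\vartheta)=-\frac2\epsilon\int_{\mathbb D}\gamma(w)\,\boldsymbol G^{-1}f(t,x(t)+\epsilon\boldsymbol Gw,\xi,\vartheta)\cdot\nabla\gamma(w)\,dw .
$$

Since $\gamma^2$ has compact support and an integrable gradient, Assumption 2.1e gives

$$
d_\epsilon(t,\xi,\vartheta)=\int_{\mathbb D}\operatorname{div}_{\mathrm x}f(t,x(t)+\epsilon\boldsymbol Gw,\xi,\vartheta)\,\gamma(w)^2dw. \tag{2.3}
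$$

But $d_\epsilon$ is defined without that assumption, which allows the following statement.

**Theorem 2.4** (drifts without a divergence). *Let $q=m=0$ and let Assumptions 2.1a–c hold. Suppose that $x\in\mathcal W_n^2$ is a center with $\pi(x(0))>0$, and that $f(t,\cdot)$ is continuous at $x(t)$ for almost every $t$. Then*

$$
\frac{P(\mathbb B_\epsilon)}{g(\epsilon)}=\pi(x(0))\exp\Big(-\frac12\int_0^T\big|\boldsymbol G^{-1}[\dot x-f(t,x)]\big|^2dt-\frac12\int_0^Td_\epsilon(t)\,dt+o(1)\Big).
$$

*In particular, the ratio has a finite positive limit if and only if $\int_0^Td_\epsilon(t)\,dt$ has a finite limit.*

Both theorems are proved at the end of this subsection, after a series of lemmas. The substitution $X\mapsto\boldsymbol G^{-1}X$ preserves the divergence and multiplies the prior density by $|\det\boldsymbol G|$. We therefore take $\boldsymbol G=\boldsymbol I$, and we assume $\epsilon^2\le\min(1,T)$. Constants $C$ may change between occurrences but never depend on $\epsilon$.

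### Wiener integrals in a tube

Let $Y$ be an $n$-dimensional Wiener process, and put

$$
\mathbb S_{s,t}=\{Y_r\in x(r)+\epsilon\mathbb D\text{ for all }r\in[s,t]\},\qquad
\gamma_r(y)=\epsilon^{-n/2}\gamma\Big(\frac{y-x(r)}\epsilon\Big).
$$

The path $x$ is only assumed continuous. For $k\ge0$, let $a,V,b$ be bounded Borel functions of $(r,y,\xi)\in[s,t]\times\mathbb R^n\times\mathbb R^k$, with values in $\mathbb R^n,\mathbb R,\mathbb R^k$ respectively. Suppose that $b$ is $L$-Lipschitz in $\xi$, and that

$$
|a|+\epsilon|V|\le\rho(r)
$$

for a bounded measurable $\rho$. Let $\dot\Xi_r=b(r,Y_r,\Xi_r)$ and define

$$
\begin{aligned}
A_{s,t}&=\int_s^ta(r,Y_r,\Xi_r)\cdot dY_r+\int_s^t\big[V(r,Y_r,\Xi_r)-\kappa(r,\Xi_r)\big]dr,\\
\kappa(r,\xi)&=\int\big(\gamma_r\,a\cdot\nabla\gamma_r+V\gamma_r^2\big)dy .
\end{aligned}\tag{2.4}
$$

Note that $|\kappa|\le C\rho/\epsilon$. We write $\mathrm E_{y,\xi}$ for expectation given $(Y_s,\Xi_s)=(y,\xi)$, and set

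$$
\Gamma_{s,t}=-\frac{\lambda(t-s)}{\epsilon^2}+C\int_s^t\rho^2dr+\frac{kL(t-s)}2 .
$$

In the next two lemmas, $C$ depends only on $\mathbb D$.

**Lemma 2.5** (energy inequality). *For Borel $\varphi\ge0$, the function*

$$
u(y,\xi)=\mathrm E_{y,\xi}\big[e^{A_{s,t}}1_{\mathbb S_{s,t}}\varphi(Y_t,\Xi_t)\big]
$$

*satisfies $\|u\|_2\le e^{\Gamma_{s,t}}\|\varphi\|_2$.*

*Proof.* It suffices to bound $\int\varphi_0u$ for bounded, compactly supported $\varphi_0\ge0$. As a function of $\varphi$, this is integration against a finite measure. So it suffices to treat smooth, compactly supported $\varphi$.

*Step 1: the quadratic form.* Suppose that $k=0$, that $x$ and $\rho$ are constant, and that $a,V$ depend only on $y$. Write $\bar\gamma=\gamma_r$. Take $u\in H_0^1(x+\epsilon\mathbb D)$ with $\|u\|_2=1$ and, changing its sign if necessary, $\langle u,\bar\gamma\rangle\ge0$. Put

$$
v=u-\bar\gamma,\qquad \mathsf e=\tfrac12\|\nabla u\|_2^2-\lambda\epsilon^{-2}.
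$$

The spectral gap and the eigenvalue equation give, respectively,

$$
\|v\|_2^2\le2\big(1-\langle u,\bar\gamma\rangle^2\big)\le\frac{2\epsilon^2\mathsf e}{\lambda_2-\lambda},\qquad
\tfrac12\|\nabla v\|_2^2=\mathsf e+\lambda\epsilon^{-2}\|v\|_2^2\le C\mathsf e .
$$

Since $u\nabla u-\bar\gamma\nabla\bar\gamma=u\nabla v+v\nabla\bar\gamma$, we obtain

$$
\|u\nabla u-\bar\gamma\nabla\bar\gamma\|_1\le C\sqrt{\mathsf e},\qquad \|u^2-\bar\gamma^2\|_1\le C\epsilon\sqrt{\mathsf e}.
$$

Consequently,

$$
\begin{aligned}
-\tfrac12\|\nabla u\|_2^2+\int u\,a\cdot\nabla u+\int\big(V-\kappa+\tfrac12|a|^2\big)u^2
&\le-\lambda\epsilon^{-2}-\mathsf e+C\rho\sqrt{\mathsf e}+\tfrac12\rho^2\\
&\le-\lambda\epsilon^{-2}+C\rho^2 .
\end{aligned}\tag{2.5}
$$

*Step 2: frozen coefficients.* Suppose in addition that $a,V$ are smooth, and kill $Y$ on leaving a smooth, relatively compact subdomain of $x+\epsilon\mathbb D$. As a function of the elapsed time $\tau$, the Feynman–Kac expectation solves the Dirichlet problem for

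$$
\partial_\tau u=\tfrac12\Delta u+a\cdot\nabla u+\big(V-\kappa+\tfrac12|a|^2\big)u .
$$

Multiplying by $u$ and using (2.5) gives the asserted bound. Monotone convergence along an exhaustion by such subdomains gives it for $x+\epsilon\mathbb D$.

*Step 3: smooth coefficients.* Now let $x$ and $k$ be general. Suppose that $a,V,b$ are smooth with bounded derivatives and that $\rho$ is continuous. Take a uniform partition $(r_j)$ of $[s,t]$ with mesh $\tau$. There are radii $\epsilon'\downarrow\epsilon$, as $\tau\to0$, such that

$$
x(r)+\epsilon\mathbb D\subset x(r_j)+\epsilon'\mathbb D\qquad\text{for }r\in[r_j,r_{j+1}].
$$

On this interval use the larger, fixed domain. Freeze $(r,\xi)$ at $(r_j,\xi_j)$ in $a$ and $V$, and compute $\kappa$ for that domain. At the end of the interval, update

$$
\xi_{j+1}=\xi_j+\tau b(r_j,Y_{r_{j+1}},\xi_j).
$$

Composition with this update increases $L^2$ norms by at most $(1-L\tau)^{-k/2}$. Step 2 applies for each fixed $\xi_j$. By the Markov property, the bounds for the successive intervals multiply.

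As $\tau\to0$, the Euler scheme converges uniformly to $\Xi$, and the discretized exponent converges in probability to $A_{s,t}$. Fatou's lemma gives the claim.

*Step 4: Borel coefficients.* First keep $a,V$ smooth and mollify $b$. The mollifications are $L$-Lipschitz in $\xi$. They converge to $b$ for almost every $(r,y)$, simultaneously for all $\xi$. Since $Y_r$ has a density, Grönwall's inequality shows that the corresponding solutions converge uniformly to $\Xi$, almost surely. Fatou's lemma applies again.

Finally, keep $b$ fixed and mollify $a,V$, extended by zero outside $[s,t]$. This replaces $\rho$ by a mollification, whose $L^2$ norm is no larger. The functions $a,V,\kappa$ converge boundedly and almost everywhere. Under the initial measure $\varphi_0\,dy\,d\xi$, the pair $(Y_r,\Xi_r)$ has a density, because the flow is bi-Lipschitz in $\xi$. Hence the exponents converge in measure, and Fatou's lemma completes the proof. □

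**Lemma 2.6** (fixed starting point). *For every $y$ and all Borel $\varphi_0,\varphi_1\ge0$ on $\mathbb R^k$,*

$$
\int\varphi_0(\xi)\,\mathrm E_{y,\xi}\big[e^{A_{s,t}}1_{\mathbb S_{s,t}}\varphi_1(\Xi_t)\big]d\xi\le Ce^{\Gamma_{s,t}}\|\varphi_0\|_2\|\varphi_1\|_2 .
$$

*For $k=0$, this reads $\mathrm E_y[e^{A_{s,t}}1_{\mathbb S_{s,t}}]\le Ce^{\Gamma_{s,t}}$.*

*Proof.* Put $s'=\min(s+\epsilon^2,t)$. The Lebesgue integral in $A_{s,s'}$ is bounded by $C\epsilon^{-1}\int_s^{s'}\rho\le C(\int_s^{s'}\rho^2)^{1/2}$. Thus

$$
\mathrm E_{y,\xi}\,e^{2A_{s,s'}}\le C\exp\Big(C\int_s^{s'}\rho^2\Big).
$$

If $s'<t$, let $u$ be the function of Lemma 2.5 on $[s',t]$, with terminal function $1_{x(t)+\epsilon\mathbb D}(y)\varphi_1(\xi)$. Then $\|u\|_2\le C\epsilon^{n/2}e^{\Gamma_{s',t}}\|\varphi_1\|_2$. The density of $Y_{s'}$ is at most $C\epsilon^{-n}$, and the inverse flow is $e^{L(s'-s)}$-Lipschitz. Therefore

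$$
\int\mathrm E_{y,\xi}\,u(Y_{s'},\Xi_{s'})^2d\xi\le C\epsilon^{-n}e^{kL(s'-s)}\|u\|_2^2 .
$$

The Markov property and the Cauchy–Schwarz inequality give the result, since $e^{\lambda(s'-s)/\epsilon^2}\le e^\lambda$.

If $s'=t$, use instead $\int\varphi_1(\Xi_t)^2d\xi\le e^{kL(t-s)}\|\varphi_1\|_2^2$. □

Both lemmas may be applied conditionally on $\mathcal E_s$, to data depending on $\mathcal E_s$-measurable variables. We shall also use that two Itô integrals agree almost surely on any event on which their integrands agree.

### Change of measure

Let $\mathbb A_\epsilon$ be the event that $X_0,Z_0,\Theta$ lie in their respective $\epsilon$-balls. Let $\sigma\le T$ be the exit time of $X$ from the tube, with $\sigma=0$ off $\mathbb A_\epsilon$ and $\sigma=T$ if there is no exit.

By Grönwall's inequality, $(X_t,Z_t,\Theta)$ stays in a fixed bounded set for $t\le\sigma$ on $\mathbb A_\epsilon$. Multiply $f$ and $h$ by a smooth cutoff equal to one on a large ball containing this set. We may then assume that their bounds and Hölder estimates are global, with (1.1) valid up to time $\sigma$.

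Put

$$
F_t=f(t,X_t,Z_t,\Theta)1_{\{t\le\sigma\}},\qquad Y_t=X_0+W_t+\int_0^tF_r\,dr .
$$

As $F$ is bounded, Girsanov's theorem gives an equivalent measure $Q$, equal to $P$ on $\mathcal E_0$, under which $Y-X_0$ is a Wiener process. Since $Y=X$ up to time $\sigma$, we have $\mathbb B_\epsilon=\mathbb A_\epsilon\cap\mathbb S_{0,T}$.

For unknown initial values, let $\mathrm{vol}_\epsilon=|\mathbb D|v_qv_m\epsilon^{n+q+m}$ and $a_0=(\int\gamma)^2/|\mathbb D|$. For known ones, let $\mathrm{vol}_\epsilon=1$ and $a_0=\gamma(0)\int\gamma$. Define

$$
dQ_\epsilon=\frac{1_{\mathbb A_\epsilon}\,dQ}{\mathrm{vol}_\epsilon\,\pi(X_0,Z_0,\Theta)},\qquad
d\mu_\epsilon=e^{\lambda T/\epsilon^2}1_{\mathbb S_{0,T}}\,dQ_\epsilon .
$$

Then

$$
\frac{P(\mathbb B_\epsilon)}{g(\epsilon)}=\frac1{a_0}\int\pi(X_0,Z_0,\Theta)\exp\Big(\int_0^TF\cdot dY-\frac12\int_0^T|F|^2dt\Big)d\mu_\epsilon. \tag{2.6}
$$

The mass of $Q_\epsilon$ is at most one. For unknown initial values, their law under $Q_\epsilon$ is dominated by the uniform law on the product of the three balls. The two laws are equal if $\pi(x(0),z_0,\theta)>0$ and $\epsilon$ is small.

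By Lemma 2.6, the mass of $\mu_\epsilon$ is bounded by a constant $C_0\ge1$. We measure random variables by

$$
N_\epsilon(A)=\inf\Big\{s\ge0:\int e^{cA}d\mu_\epsilon\le C_0\,e^{1+c^2s^2}\text{ for all }c\in\mathbb R\Big\}. \tag{2.7}
$$

Lemma A.1 shows that $N_\epsilon$ is a seminorm and that, for $H\ge1$,

$$
\int e^{cA}d\mu_\epsilon\le e^{H+c^2s^2}\ \text{ for all }c\quad\Longrightarrow\quad N_\epsilon(A)\le s\sqrt H. \tag{2.8}
$$

**Lemma 2.7** (stability of the clean states). *If (2.1) has only one solution, there are numbers $r_\epsilon\to0$ such that $|Z_t-z(t)|\le r_\epsilon$ for $t\le\sigma$ on $\mathbb A_\epsilon$.*

*Proof.* Otherwise there are radii tending to zero and corresponding clean paths, stopped at times $\sigma_j$, whose distance from $z$ on $[0,\sigma_j]$ stays bounded below. These paths are bounded and equi-Lipschitz. Along a subsequence they converge uniformly, and $\sigma_j\to\sigma_*$.

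By dominated convergence, the limit solves (2.1) on $[0,\sigma_*]$. Carathéodory's existence theorem extends it to a solution on $\mathcal T$. It therefore equals $z$ on $[0,\sigma_*]$, a contradiction. □

At a regular center, take $z$ and $r_\epsilon$ as above, and put $\hat f(t)=f(t,x(t),z(t),\theta)$. At any other center, put $z=0$ and $\hat f=0$, and let $r_\epsilon$ be a constant bound for $|Z_t|$, $t\le\sigma$, on $\mathbb A_\epsilon$. In both cases define

$$
\rho_\epsilon(t)=\sup|f(t,y,\xi,\vartheta)-\hat f(t)|,\qquad \eta_\epsilon(t)=\sup|h(t,y,\xi,\vartheta)-\dot z(t)|,
$$

with suprema over $y\in x(t)+\epsilon\mathbb D$, $|\xi-z(t)|\le r_\epsilon$ and $|\vartheta-\theta|<\epsilon$. These functions are Lebesgue measurable and uniformly bounded. At a regular center, dominated convergence gives

$$
\|\rho_\epsilon\|_2+\|\eta_\epsilon\|_1\to0. \tag{2.9}
$$

For a progressively measurable process $Z'$, put

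$$
R[Z']=\int_0^T\big[f(t,Y_t,Z'_t,\Theta)-\hat f(t)\big]\cdot dY_t+\frac12\int_0^Td_\epsilon(t,Z'_t,\Theta)\,dt,
$$

and let $R_\epsilon=R[Z]$. The second term is the compensator in (2.4) for $a=f-\hat f$ and $V=0$, because $\int\gamma\nabla\gamma=0$.

### The remainder

We bound $R_\epsilon$ separately for each alternative in Definition 2.2. None of these bounds uses any hypothesis on the divergence.

**Lemma 2.8.** *If $\alpha\ge\frac12$, then $N_\epsilon(R_\epsilon)\le C\big(\|\rho_\epsilon\|_2+\|\eta_\epsilon\|_1^{1/2}\big)$.*

*Proof.* We may take $\alpha=\frac12$. Let $\zeta_t=Z_{t\wedge\sigma}-z(t\wedge\sigma)$, so that $|\dot\zeta|\le\eta_\epsilon$. Let $\tau_i=2^{-i}T$ for $0\le i\le\ell$, where $\epsilon^2\le\tau_\ell<2\epsilon^2$. Define the delayed processes

$$
Z^i_t=z(t)+\zeta_{(j-1)^+\tau_i}\qquad\text{for }t\in[j\tau_i,(j+1)\tau_i).
$$

The process $Z^0$ is $\mathcal E_0$-measurable. Apply Lemma 2.6 with $k=0$ and with the integrand set to zero outside the tube. By (2.8), $N_\epsilon(R[Z^0])\le C\|\rho_\epsilon\|_2$.

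Fix $i\ge1$, and write $\tau=\tau_i$ and $I_j=[j\tau,(j+1)\tau)$. The field

$$
a(t,y)=f(t,y,Z_t^i,\Theta)-f(t,y,Z_t^{i-1},\Theta)
$$

vanishes on $I_0\cup I_1$. On $I_j$ it is $\mathcal E_{(j-1)\tau}$-measurable. It is bounded by

$$
\rho^{(i)}(t)=C\Big(\int_{(t-4\tau)^+}^t\eta_\epsilon\Big)^{1/2},\qquad\text{and}\qquad\|\rho^{(i)}\|_2^2\le C\tau\|\eta_\epsilon\|_1 .
$$

Let $A_j$ be the contribution of $I_j$ to $R[Z^i]-R[Z^{i-1}]$. Use Lemma 2.5 on $I_j$, and the Cauchy–Schwarz inequality on $I_{j-1}$ with the kernel $U$ of Lemma A.2. For $j\ge2$ and deterministic $v\ge0$, this gives

$$
\mathrm E_Q\big[e^{cA_j}1_{\mathbb S_{(j-1)\tau,(j+1)\tau}}v(Y_{(j+1)\tau})\,\big|\,\mathcal E_{(j-1)\tau}\big]\le v'(Y_{(j-1)\tau}),
$$

where

$$
v'(y)=\|U_{(j-1)\tau,j\tau}(y,\cdot)\|_2\,\exp\Big(-\frac{\lambda\tau}{\epsilon^2}+Cc^2\int_{I_j}(\rho^{(i)})^2\Big)\|v\|_2 .
$$

The function $v'$ is again deterministic. By Lemma A.2,

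$$
\|v'\|_2\le\exp\Big(-\frac{2\lambda\tau}{\epsilon^2}+Cc^2\int_{I_j}(\rho^{(i)})^2+Ce^{-\tau/(C\epsilon^2)}\Big)\|v\|_2. \tag{2.10}
$$

Let $A$ be the sum of the $A_j$, $j\ge2$, of one parity. The corresponding pairs $I_{j-1}\cup I_j$ are consecutive and fill an interval $[s_0,t_0)$ with $s_0\ge\tau$. Start from $v(y)=\mathrm E_y1_{\mathbb S_{t_0,T}}$, whose norm is at most $C\epsilon^{n/2}e^{-\lambda(T-t_0)/\epsilon^2}$. Iterate (2.10) from right to left, and use the first bound of Lemma A.2 on $[0,s_0]$. We obtain

$$
\int e^{cA}d\mu_\epsilon\le C\exp\big(Cc^2\tau\|\eta_\epsilon\|_1+C\tau^{-1}e^{-\tau/(C\epsilon^2)}\big).
$$

By (2.8) and the triangle inequality,

$$
N_\epsilon\big(R[Z^i]-R[Z^{i-1}]\big)\le C\|\eta_\epsilon\|_1^{1/2}\big(\tau_i+e^{-\tau_i/(C\epsilon^2)}\big)^{1/2}.
$$

The sum over $i\le\ell$ is at most $C\|\eta_\epsilon\|_1^{1/2}$.

It remains to bound $R[z+\zeta]-R[Z^\ell]$, since $R_\epsilon=R[z+\zeta]$ on $\mathbb B_\epsilon$. Its stochastic integrand is bounded by $\rho^{(\ell)}$, and $\|\rho^{(\ell)}\|_2\le C\epsilon\|\eta_\epsilon\|_1^{1/2}$. Its Lebesgue integral is therefore bounded by $C\|\eta_\epsilon\|_1^{1/2}$. For its Itô integral $M$, dropping the tube constraint gives

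$$
\int e^{cM}d\mu_\epsilon\le\exp\big(\lambda T\epsilon^{-2}+Cc^2\epsilon^2\|\eta_\epsilon\|_1\big).
$$

A final use of (2.8) completes the proof. □

**Lemma 2.9.** *Let $2\alpha+\beta>1$, and put $H_\delta=\delta^{\beta-1}\ln(1/\delta)$. Then, with $C$ independent of $\delta\in(0,\frac12]$,*

$$
N_\epsilon(R_\epsilon)\le C\big(\|\rho_\epsilon\|_2+\delta^\alpha\big)\sqrt{H_\delta}.
$$

*Proof.* Let $h_\delta$ be the mollification of $h$ in $z$ at scale $\delta$. Then $|h_\delta-h|\le C\delta^\beta$, and $h_\delta$ is $C\delta^{\beta-1}$-Lipschitz in $z$. Partition $\mathcal T$ into $\lceil T\delta^{\beta-1}\rceil$ equal intervals.

We define an adapted random probability density $p_t^\delta$ on $\mathbb R^q$. At the left endpoint $s$ of each interval, it is uniform on the ball of radius $\delta$ about $Z_s$. During the interval, it is transported by the flow of $h_\delta(t,Y_t,\cdot,\Theta)$.

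Over one interval, this flow and its inverse have Lipschitz constants at most $C$. Hence $p^\delta_t\le C\delta^{-q}$. By Grönwall's inequality, $p^\delta_t$ is supported within distance $C_1\delta$ of $Z_t$ for $t\le\sigma$ on $\mathbb A_\epsilon$.

Define $R^\delta$ like $R_\epsilon$, but with both integrands averaged in the clean variable against $p_t^\delta$. Since $\alpha>0$, these integrands converge uniformly up to time $\sigma$ as $\delta\to0$. Thus $R^\delta\to R_\epsilon$ in $\mu_\epsilon$-measure, for fixed $\epsilon$.

Let $[s,t]$ be an interval of the common refinement of the partitions for $\delta$ and $\delta/2$. In (2.4) take $k=2q$, $V=0$, and

$$
\begin{aligned}
b(r,y,\xi,\xi')&=\big(h_\delta(r,y,\xi,\Theta),\,h_{\delta/2}(r,y,\xi',\Theta)\big),\\
a(r,y,\xi,\xi')&=\big[f(r,y,\xi',\Theta)-f(r,y,\xi,\Theta)\big]1_{\{|\xi-\xi'|\le2C_1\delta\}} .
\end{aligned}
$$

Then $|a|\le C\delta^\alpha$ and $L(t-s)\le C$. Let $\varphi_0=p_s^\delta\otimes p_s^{\delta/2}$, so that $\|\varphi_0\|_2\le C\delta^{-q}$. Let $\varphi_1$ be the indicator of a fixed ball which, on $\mathbb B_\epsilon$, contains all the transported supports.

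By the stochastic Fubini theorem, the contribution of $[s,t]$ to $R^{\delta/2}-R^\delta$ equals $\int\varphi_0A_{s,t}$ on $\mathbb B_\epsilon$. Here the integral is over the initial value of $\Xi$. Jensen's inequality gives

$$
1_{\mathbb B_\epsilon}e^{c(R^{\delta/2}-R^\delta)}\le\prod_{[s,t]}\int\varphi_0\,e^{cA_{s,t}}1_{\mathbb S_{s,t}}\varphi_1(\Xi_t).
$$

Each factor is $\mathcal E_t$-measurable. By Lemma 2.6, its conditional expectation given $\mathcal E_s$ is at most

$$
C\delta^{-q}\exp\big((-\lambda\epsilon^{-2}+Cc^2\delta^{2\alpha})(t-s)\big).
$$

There are at most $C\delta^{\beta-1}$ factors, so

$$
\int e^{c(R^{\delta/2}-R^\delta)}d\mu_\epsilon\le\exp\big(CH_\delta+Cc^2\delta^{2\alpha}\big).
$$

By (2.8),

$$
N_\epsilon(R^{\delta/2}-R^\delta)\le C\delta^\alpha\sqrt{H_\delta}=C\delta^{(2\alpha+\beta-1)/2}\sqrt{\ln(1/\delta)}. \tag{2.11}
$$

The same argument applies to $R^\delta$ itself, with $k=q$, $b=h_\delta$ and

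$$
a=(f-\hat f)\,1_{\{y\in x(r)+\epsilon\mathbb D,\ |\xi-z(r)|\le r_\epsilon+C_1\delta\}} .
$$

On $\mathbb A_\epsilon$ we have $|a|\le\rho_\epsilon+C\delta^\alpha$. Therefore $N_\epsilon(R^\delta)\le C(\|\rho_\epsilon\|_2+\delta^\alpha)\sqrt{H_\delta}$.

Now sum (2.11) over the scales $2^{-i}\delta$, $i\ge0$. Since $2\alpha+\beta>1$, the sum is at most $C\delta^\alpha\sqrt{H_\delta}$. The lower semicontinuity in Lemma A.1 gives the claim. □

The next case requires no regularity of $f$ in $z$. The prior on $Z_0$ supplies the averaging that was introduced by hand above.

**Lemma 2.10.** *If $\beta=1$ and the initial values are unknown, then $N_\epsilon(R_\epsilon)\le C\|\rho_\epsilon\|_2$.*

*Proof.* Fix values $y,\vartheta$ of $X_0,\Theta$ in their balls, and take $k=q$ and $b=h(\cdot,\cdot,\cdot,\vartheta)$. On $\mathbb B_\epsilon$, $Z$ is the solution $\Xi$ started at $Z_0$. Let $\varphi_0$ be the uniform density on $\{|\xi-z_0|<\epsilon\}$, and write

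$$
\langle\Phi\rangle=e^{\lambda T/\epsilon^2}\int\varphi_0(\xi)\,\mathrm E_{y,\xi}\big[\Phi\,1_{\mathbb S_{0,T}}\big]d\xi .
$$

By the domination of the initial law and (2.8), it suffices to prove that, uniformly in $y$ and $\vartheta$,

$$
\langle e^{cR_\epsilon}\rangle\le C\exp\big(Cc^2\|\rho_\epsilon\|_2^2\big). \tag{2.12}
$$

We first locate $\Xi_T$ to within order $\epsilon$. Put $\bar b(t,\xi)=\int b(t,y',\xi)\gamma_t(y')^2dy'$. Let $\bar z$ solve $\dot{\bar z}=\bar b(t,\bar z)$ with $\bar z(0)=z_0$, and set

$$
K_t=\int_0^t\big[b(r,Y_r,\bar z(r))-\bar b(r,\bar z(r))\big]dr .
$$

Each coordinate of $cK_t/\epsilon$ has the form (2.4), with no auxiliary variable, $a=0$ and $\rho\le C|c|$. Hence Lemma 2.6 bounds $\langle e^{c|K_t|/\epsilon}\rangle$ for each fixed $c$, uniformly in $t$ and $\epsilon$. Grönwall's inequality gives

$$
|\Xi_T-\bar z(T)|\le C\Big(\epsilon+|K_T|+\int_0^T|K_t|\,dt\Big).
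$$

Set $\varphi_1(\xi)=e^{-|\xi-\bar z(T)|/\epsilon}$. By Jensen's inequality, $\langle1/\varphi_1(\Xi_T)\rangle\le C$.

On the other hand, $\|\varphi_0\|_2\|\varphi_1\|_2\le C$. Apply Lemma 2.6 with

$$
a=2c(f-\hat f)1_{\{y\in x(t)+\epsilon\mathbb D,\ |\xi-z(t)|\le r_\epsilon\}}
$$

to get $\langle e^{2cR_\epsilon}\varphi_1(\Xi_T)\rangle\le C\exp(Cc^2\|\rho_\epsilon\|_2^2)$. The Cauchy–Schwarz inequality now gives (2.12). □

### Completion of the proof

The last lemma is the known Gaussian case (Borell, 1977; Shepp and Zeitouni, 1992; Lambley, 2023). We include a proof to fix the normalization. For continuous $w$, let

$$
M_\epsilon(w)=e^{\lambda T/\epsilon^2}\operatorname{Prob}\big(Y_t\in w(t)+\epsilon\mathbb D\text{ for all }t\in\mathcal T\big).
$$

Here $Y_0$ is uniform on $w(0)+\epsilon\mathbb D$ in the case of unknown initial values, and $Y_0=w(0)$ otherwise.

**Lemma 2.11.** *As $\epsilon\downarrow0$, $M_\epsilon(w)$ tends to $a_0e^{-\|\dot w\|_2^2/2}$ if $w\in\mathcal W_n^2$, and to zero otherwise.*

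*Proof.* The eigenfunction expansion gives $M_\epsilon(0)\to a_0$. For a tube about any continuous path, Lemma 2.6 and (2.8) give

$$
N_\epsilon\Big(\int_0^Tu\cdot dY\Big)\le C\|u\|_2 \tag{2.13}
$$

for bounded deterministic $u$. Truncation extends this to all $u\in L^2$.

If $u\in C_c^\infty((0,T),\mathbb R^n)$, then $\int u\cdot dY=-\int\dot u\cdot w\,dt+O(\epsilon)$ on the tube about $w$. For the tube about zero, it follows by density that $N_\epsilon(\int u\cdot dY)\to0$ for every $u\in L^2$. Taking $u=-\dot w$, the Cameron–Martin formula and Lemma A.1c prove the first assertion.

For general $w$ and $u\in C_c^\infty$, (2.13) gives

$$
\limsup_{\epsilon\downarrow0}M_\epsilon(w)\le C\exp\Big(C\|u\|_2^2+\int_0^T\dot u\cdot w\,dt\Big).
$$

If the left side is positive, the linear functional $u\mapsto\int\dot u\cdot w\,dt$ is bounded for the $L^2$ norm. This means that $w\in\mathcal W_n^2$. □

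*Proof of Theorems 2.3 and 2.4.* By Lemmas 2.8–2.10, $N_\epsilon(R_\epsilon)$ is bounded at every center. By (2.9), it tends to zero at a regular center. In the case of Lemma 2.9, let $\epsilon\to0$ first and then $\delta\to0$.

Put $\Lambda=\int_0^T\hat f\cdot dY-\frac12\|\hat f\|_2^2$. By (2.13), $N_\epsilon(\Lambda)$ is bounded. On $\mathbb B_\epsilon$, the exponent in (2.6) equals

$$
\Lambda+R_\epsilon-\frac12\int_0^T\big(|F|^2-|\hat f|^2\big)dt-\frac12\int_0^Td_\epsilon(t,Z_t,\Theta)\,dt. \tag{2.14}
$$

Under Assumption 2.1e, the last two terms are bounded, by (2.3). The exponential of (2.14) is therefore bounded in $L^2(\mu_\epsilon)$.

If $x\notin\mathcal W_n^2$, the mass of $\mu_\epsilon$ is at most $M_\epsilon(x)\to0$. The Cauchy–Schwarz inequality in (2.6) proves Theorem 2.3b. If $\pi(x(0),z_0,\theta)=0$, continuity of $\pi$ proves (2.2).

Suppose now that the center is regular and that $\pi(x(0),z_0,\theta)>0$. The third term of (2.14) tends to zero uniformly on $\mathbb B_\epsilon$. By (2.3), Lemma 2.7 and dominated convergence, the fourth tends uniformly to $-\frac12\int\operatorname{div}_{\mathrm x}f(t,x,z,\theta)\,dt$. By Lemma A.1c, the Cameron–Martin formula and Lemma 2.11,

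$$
\int e^{\Lambda+R_\epsilon}d\mu_\epsilon=\int e^\Lambda d\mu_\epsilon+o(1)=M_\epsilon\Big(x-\int_0^\cdot\hat f\Big)+o(1)\longrightarrow a_0e^{-\|\dot x-\hat f\|_2^2/2}.
$$

This proves Theorem 2.3a.

For Theorem 2.4, take $\hat f(t)=f(t,x(t))$. Then $\|\rho_\epsilon\|_2\to0$, and Lemma 2.6 with $k=0$ gives $N_\epsilon(R_\epsilon)\le C\|\rho_\epsilon\|_2$. The last term of (2.14) is now deterministic, so it factors out of (2.6). The other terms are treated as above. □

## 2.2 Posterior fictitious density

Let $\psi(x,z,\theta)\ge0$ be the likelihood of the observed data. Assume that it is continuous, with the supremum norm on paths, and that $0<\mathrm E\,\psi(X,Z,\Theta)<\infty$.

**Corollary 2.12.** *Under the hypotheses of Theorem 2.3, at every regular center,*

$$
\lim_{\epsilon\downarrow0}\frac{P(\mathbb B_\epsilon\mid\text{data})}{g(\epsilon)}=\frac{\psi(x,z,\theta)\,\pi(x(0),z_0,\theta)\,e^{J(x,z_0,\theta)}}{\mathrm E\,\psi(X,Z,\Theta)}.
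$$

*The limit is zero if $x\notin\mathcal W_n^2$.*

*Proof.* At a regular center, $\psi(X,Z,\Theta)\to\psi(x,z,\theta)$ uniformly on $\mathbb B_\epsilon$, by Lemma 2.7. At any center, the clean paths occurring on $\mathbb B_\epsilon$ lie in a fixed compact set. Hence $\psi(X,Z,\Theta)$ is uniformly bounded on $\mathbb B_\epsilon$ for small $\epsilon$. Apply Bayes' formula and Theorem 2.3. □

In particular, restricting the MAP optimization problem to $\mathcal W_n^2$ loses no maximizer.

# 3 Examples showing that the conditions are sharp

**Theorem 3.1** (sharpness). *For either kind of initial values, let $(\alpha,\beta)\in[0,1]^2$ be inadmissible. There is a system satisfying Assumption 2.1 with these exponents, with continuous drifts and $\operatorname{div}_{\mathrm x}f=0$, for which (2.2) fails at a regular center.*

All examples have $n=q=1$, $m=0$, $\boldsymbol G=1$ and $\mathbb D=(-1,1)$. The initial values are either independent standard normal variables or both zero. The drifts have the following form:

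- $f=-\phi(z)$, where $\phi$ is odd, continuous and nondecreasing;
- $h$ is continuous, nondecreasing in $x$ and nonincreasing in $z$, with $h(t,0,0)=0$.

By monotonicity, the clean equation has a unique solution, which depends monotonically on the noisy path. The center $x=0$, $z_0=0$ is regular, with $z=0$ and $J=0$.

Here $\gamma(w)=\cos(\sqrt{2\lambda}\,w)\le1$. The function $\chi=-\gamma'/\gamma$ is odd and increasing. Let $P^\gamma$ be the law of the Doob transform of $Y$ by $\gamma(\cdot/\epsilon)$. Under this law, $Y$ stays in $(-\epsilon,\epsilon)$ and has drift $-\epsilon^{-1}\chi(Y/\epsilon)$. For known initial values, start it at zero. Otherwise, start it from its stationary density $\epsilon^{-1}\gamma(y/\epsilon)^2$, with $Z_0$ independent and uniform on $(-\epsilon,\epsilon)$.

For fixed $t$, let $Y'$ be obtained by changing the sign of $Y$ after its last zero before $t$. If there is no such zero, change the sign on all of $[0,t]$. Let $Z$ and $Z'$ be the clean paths driven by $Y$ and $Y'$ from the same $Z_0$. Finally, put

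$$
\mathbb F_t=\{Y_r\ge\epsilon/2\text{ for all }r\in[t-\epsilon^2,t]\}.
$$

**Lemma 3.2** (reflection bound). *Suppose that $\phi(Z_t)-\phi(Z'_t)\ge b_\epsilon\ge0$ on $\mathbb F_t$, for all $t$ in a subinterval of $[2\epsilon^2,T]$ of length $l_\epsilon$. Then, for small $\epsilon$,*

$$
P(\mathbb B_\epsilon)/g(\epsilon)\ge c_0\exp(c_0b_\epsilon l_\epsilon/\epsilon),
$$

*where $c_0>0$ is an absolute constant.*

*Proof.* Relative to $P^\gamma$, the law of $(Y,Z_0)$ under $\mu_\epsilon$ has density $1/\gamma(Y_T/\epsilon)$ for known initial values. For unknown ones, the density is $1/[2\gamma(Y_0/\epsilon)\gamma(Y_T/\epsilon)]$. Both are at least $\frac12$. Also, $F\to0$ uniformly on $\mathbb B_\epsilon$. Thus (2.6) and Jensen's inequality give

$$
\frac{P(\mathbb B_\epsilon)}{g(\epsilon)}\ge c_0\exp\Big(\frac1\epsilon\int_0^T\mathrm E^\gamma\big[\phi(Z_t)\chi(Y_t/\epsilon)\big]dt\Big).
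$$

By the symmetry of excursion signs, the reflection preserves Wiener measure on $[0,t]$ with a symmetric initial law. It also preserves $P^\gamma$, whose density depends only on $|Y|$. Therefore

$$
\mathrm E^\gamma\big[\phi(Z_t)\chi(Y_t/\epsilon)\big]=\mathrm E^\gamma\big[(\phi(Z_t)-\phi(Z'_t))\,\chi(Y_t/\epsilon)\,1_{\{Y_t>0\}}\big].
$$

On $\{Y_t>0\}$ we have $Y\ge Y'$, and hence $Z\ge Z'$. The last integrand is thus nonnegative. For the specified times, it is at least $b_\epsilon\chi(\frac12)$ on $\mathbb F_t$.

By scaling, $P^\gamma(\mathbb F_t)$ is a positive continuous function of $t/\epsilon^2\ge2$. It converges at infinity to its positive stationary value, so it is bounded below. □

## 3.1 A clean state that relaxes in finite time

Write $[u]^p=\operatorname{sgn}(u)|u|^p$. Let

$$
0<\beta<1,\qquad 0<\alpha\le\frac{1-\beta}2,\qquad p=\frac{2\beta}{1-\beta},\qquad c>0,
$$

and consider

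$$
dX_t=-c[Z_t]^\alpha dt+dW_t,\qquad dZ_t=\big([X_t]^p-[Z_t]^\beta\big)dt. \tag{3.1}
$$

We have $|Z_t|\le|Z_0|+T\sup_{r\le t}|X_r|^p$ and $p\alpha<1$. The noisy drift therefore grows at most linearly as a functional of the noisy path. A weak solution exists by Beneš's criterion (Karatzas and Shreve, 1991, Cor. 3.5.16), applied conditionally on the initial values.

Set $\delta=\epsilon^{2/(1-\beta)}$, so that $\epsilon^p=\delta^\beta=\delta/\epsilon^2$. In the tube, whenever $|Z|\ge2\delta$,

$$
\frac d{dt}|Z|\le-(1-2^{-\beta})|Z|^\beta .
$$

The same holds for $Z'$. Since $|Z_0|<\epsilon$, both paths lie in $[-2\delta,2\delta]$ after time $C\epsilon^{1-\beta}$.

Let $t\ge T/2$, let $\epsilon$ be small, and suppose that $\mathbb F_t$ occurs. On $[t-\epsilon^2,t]$, the nonnegative function $D=(Z-Z')/\delta$ satisfies

$$
\epsilon^2\dot D\ge2^{1-p}-2D^\beta .
$$

Thus $D$ grows at rate at least $2^{-p}\epsilon^{-2}$ whenever $2D^\beta\le2^{-p}$. It follows that $D_t\ge c_1>0$, with $c_1$ depending only on $\beta$. Since $|Z_t|,|Z_t'|\le2\delta$, we obtain $[Z_t]^\alpha-[Z_t']^\alpha\ge c_2\delta^\alpha$ with $c_2>0$. Lemma 3.2 yields

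$$
\frac{P(\mathbb B_\epsilon)}{g(\epsilon)}\ge c_0\exp\Big(c_3\,c\,T\,\epsilon^{(2\alpha+\beta-1)/(1-\beta)}\Big), \tag{3.2}
$$

where $c_3>0$ depends only on $\alpha$ and $\beta$.

If $2\alpha+\beta<1$, the ratio diverges. If $2\alpha+\beta=1$, its lower limit exceeds $\pi(0,0)e^J$ once $c$ is large. The simplest critical instance is

$$
dX_t=-c\sqrt[3]{Z_t}\,dt+dW_t,\qquad dZ_t=\big(X_t-\sqrt[3]{Z_t}\big)dt .
$$

## 3.2 A smooth clean drift with known initial values

Let $\Sigma(t)=\exp(-t^{-5})$, with $\Sigma(0)=0$. Choose $\phi$ bounded, with $\phi(u)=|\ln u|^{-1/5}$ for $0<u\le\frac12$. Consider

$$
dX_t=-\phi(Z_t)\,dt+dW_t,\qquad dZ_t=\dot\Sigma(t)X_t\,dt,\qquad X_0=Z_0=0. \tag{3.3}
$$

A weak solution exists by Girsanov's theorem, and the exponents are $(0,1)$.

For $t\in[\frac12\epsilon^{1/3},\epsilon^{1/3}]$, we have

$$
\Sigma(t-\epsilon^2)/\Sigma(t)\le\exp(-5\epsilon^2t^{-6})\le e^{-5}.
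$$

On $\mathbb F_t$, it follows that

$$
Z_t\ge\frac\epsilon2\big[\Sigma(t)-\Sigma(t-\epsilon^2)\big]-\epsilon\Sigma(t-\epsilon^2)\ge\frac\epsilon4\Sigma(t).
$$

In the same way, $Z_t'\le0$. Hence, for small $\epsilon$,

$$
\phi(Z_t)-\phi(Z_t')\ge\big(t^{-5}+\ln(4/\epsilon)\big)^{-1/5}\ge\tfrac14\epsilon^{1/3}.
$$

Lemma 3.2 gives

$$
P(\mathbb B_\epsilon)/g(\epsilon)\ge c_0\exp\big(c_0\epsilon^{-1/3}/8\big)\to\infty .
$$

By Theorem 2.3, the same equations do satisfy (2.2) when the initial values have a continuous density.

*Proof of Theorem 3.1.* Suppose that $(\alpha,\beta)$ is inadmissible and $\beta<1$. Then $\alpha<\frac12$ and $2\alpha+\beta\le1$. Choose $\beta'\in(0,1)$ with $\beta\le\beta'\le1-2\alpha$, and put $\alpha'=(1-\beta')/2\ge\alpha$. System (3.1) with exponents $(\alpha',\beta')$ also satisfies Assumption 2.1 with $(\alpha,\beta)$. By (3.2), it violates (2.2) for large $c$.

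The only other inadmissible case is $(\alpha,\beta)=(0,1)$ with known initial values. It is covered by (3.3). □

# 4 Conclusions

## 4.1 Conclusions

With a prior density on the initial values and a clean drift that is Lipschitz in the clean states, continuity of $f$ and of its divergence is enough for the Onsager–Machlup formula. For rougher clean drifts, or known initial values, Theorems 2.3 and 3.1 decide every pair of Hölder exponents. Throughout the admissible range, paths outside the Cameron–Martin space have zero fictitious density.

## 4.2 Future work

We have treated a constant diffusion matrix and supremum norms on paths. The corresponding thresholds for multiplicative noise and for other path norms are not determined here. Neither is the effect of logarithmic corrections to the moduli of continuity on the critical line $2\alpha+\beta=1$.

# Appendix A. Collected lemmas

**Lemma A.1** (sub-Gaussian seminorm). *Let the measures $\mu_\epsilon$ have mass at most $C_0$, where $C_0\ge1$, and define $N_\epsilon$ by (2.7).*

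a. *$N_\epsilon$ is a seminorm, possibly infinite. It is lower semicontinuous under convergence in measure, and $N_\epsilon(A)\le\operatorname{ess\,sup}|A|$.*

b. *Implication (2.8) holds.*

c. *If $N_\epsilon(A_\epsilon)\to0$ and $N_\epsilon(B_\epsilon)$ is bounded, then $\int e^{B_\epsilon}|e^{A_\epsilon}-1|\,d\mu_\epsilon\to0$.*

*Proof.* (a) Homogeneity is immediate. For $s>N_\epsilon(A)$ and $s'>N_\epsilon(B)$, Hölder's inequality with exponents $(s+s')/s$ and $(s+s')/s'$ gives $N_\epsilon(A+B)\le s+s'$. Fatou's lemma gives lower semicontinuity. The last assertion follows from $|c|s\le1+c^2s^2$.

(b) By Hölder's inequality,

$$
\int e^{cA}d\mu_\epsilon\le C_0\Big(\int e^{HcA}d\mu_\epsilon\Big)^{1/H}\le C_0e^{1+c^2s^2H}.
$$

(c) If $N_\epsilon(A)<s\le1$, then $|e^A-1|\le se^{2|A|/s}$. The right side has $L^2(\mu_\epsilon)$ norm at most $Cs$. Apply the Cauchy–Schwarz inequality. □

**Lemma A.2** (killed transition density). *Let $U_{s,t}(y,y')$ be the transition density of the Wiener process killed on leaving the tube $x(r)+\epsilon\mathbb D$, where $x$ is continuous. If $u=(t-s)/\epsilon^2\ge1$, then*

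$$
\sup_y\|U_{s,t}(y,\cdot)\|_2\le C\epsilon^{-n/2}e^{-\lambda u},\qquad
\|U_{s,t}\|_{L^2(\mathbb R^{2n})}\le\exp\big(-\lambda u+Ce^{-u/C}\big).
$$

*Proof.* For the first bound, dominate the kernel on $[s,s+\epsilon^2]$ by the free heat kernel. Then apply Lemma 2.5 with $a=V=0$ on the rest of the interval, and use duality.

For the second, divide $[s,t]$ into $j$ equal intervals. Enlarge the tube on each to a fixed translate of $\epsilon'\mathbb D$, as in Step 3 of Lemma 2.5. Then $U_{s,t}$ is dominated by the kernel of a product of $j$ Dirichlet heat operators. By Hölder's inequality for Schatten norms, the Hilbert–Schmidt norm of this product is at most the product of the Schatten $2j$-norms of its factors. That product equals

$$
\Big(\sum_ie^{-2\lambda_i(t-s)/\epsilon'^2}\Big)^{1/2}.
$$

Let $j\to\infty$, so that $\epsilon'\to\epsilon$, and use $\sum_{i\ge2}e^{-2(\lambda_i-\lambda)u}\le Ce^{-u/C}$ for $u\ge1$. □
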